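\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Y}{\mathbb Y^4}
\newcommand{\tY}{\tilde{\mathbb Y}^4}
\newcommand{\ttimes}{\mathbin{\tilde\times}}
\newcommand{\G}{\bar{\mathcal G}}
\newcommand{\D}{\mathcal D_G}
\newcommand{\HH}{\mathcal H}
\newcommand{\CP}{\mathbb{CP}^2}

\title{A SHORT PROOF OF THE CLASSIFICATION OF COMPACT 4-MANIFOLDS OF SMALL GENERALIZED REGULAR GENUS AND G-DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casali and Cristofori classified the compact PL 4-manifolds of generalized regular genus at most one, and those of G-degree at most 18. For empty or connected boundary they reached genus two and G-degree 24. We give a simpler proof of these results, which uses no theorem on Dehn surgery and no catalogue of colored graphs. Its main step is a count of intersections among five curves on a surface of genus two. This step also sharpens the genus two list: the alternative involving non-trivial knots can be deleted.
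\end{abstract}

\section{Introduction}

Every compact PL manifold can be encoded by an edge-colored graph \cite{FGG,CCG}. Such a graph has finitely many natural embeddings into surfaces, whose genera give two invariants of the manifold $M$. The \emph{generalized regular genus} $\G(M)$ extends the Heegaard genus, while the \emph{G-degree} $\D(M)$ comes from the $1/N$ expansion of colored tensor models \cite{Gurau,CCDG}.

In dimension four, the closed manifolds of regular genus at most two were studied in \cite{FG,Cav89,Gag89,Cav92}, and those of small G-degree in \cite{CCDG}. Casali and Cristofori \cite{CC} extended both classifications to manifolds with boundary. We reprove their two main theorems in the following form. Here $\Y_m$ and $\tY_m$ are the orientable and non-orientable 4-dimensional handlebodies of genus $m$, the symbol $\ttimes$ indicates the non-orientable sphere bundle over $\Sp^1$, and $\xi_c$ ($c\ge0$) is the $\mathbb D^2$-bundle over $\Sp^2$ with Euler number $\pm c$. Thus $\xi_0=\Sp^2\times\mathbb D^2$. We put
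\begin{align*}
\HH_0&=\{\Sp^4\},\qquad \HH_1=\{\Sp^1\times\Sp^3,\ \Sp^1\ttimes\Sp^3,\ \Y_1,\ \tY_1\},\\
\HH_2&=\{\#_2(\Sp^1\times\Sp^3),\ \#_2(\Sp^1\ttimes\Sp^3),\ \Y_2,\ \tY_2,\\
&\qquad (\Sp^1\times\Sp^3)\#\Y_1,\ (\Sp^1\ttimes\Sp^3)\#\Y_1,\ (\Sp^1\ttimes\Sp^3)\#\tY_1\}.
\end{align*}

\begin{thm}\label{T1}
Let $M$ be a compact connected PL 4-manifold without spherical boundary components.
\begin{itemize}
\item[a.] $\G(M)=0$ if and only if $M\cong\Sp^4$.
\item[b.] $\G(M)=1$ if and only if $M\in\HH_1$ or $M\cong L\times I$, where $L$ is a closed 3-manifold of Heegaard genus one.
\item[c.] If $\partial M$ is empty or connected and $\G(M)=2$, then $M\in\HH_2$, or $M\cong\CP$, or $M\cong\xi_c$ with $c\neq1$.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let $M$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[a.] $\D(M)=0$ if and only if $M\cong\Sp^4$.
\item[b.] $\D(M)=12$ if and only if $M\in\HH_1$.
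\item[c.] $\D(M)=18$ if and only if $M\cong L\times I$ with $L\in\{L(2,1),\ \Sp^1\times\Sp^2,\ \Sp^1\ttimes\Sp^2\}$.
\end{itemize}
In all other cases $\D(M)\ge24$. Moreover:
\begin{itemize}
\item[d.] If $\partial M$ is empty or connected, then $\D(M)=24$ if and only if $M\in\HH_2\cup\{\CP,\xi_0,\xi_2\}$.
\end{itemize}
\end{thm}

Theorem \ref{T1}(c) is stronger than its counterpart in \cite{CC}, which also allows a 4-disk with a 2-handle attached along a non-trivial knot and with a lens space as boundary.

The hard case is genus two. There, the proof in \cite{CC} presents $M$ by a framed knot, and recognizes the knot from the surgered 3-manifold when this is $\Sp^3$, $\Sp^1\times\Sp^2$ or $L(2,1)$. This takes the theorems of Gordon--Luecke \cite{GL}, Gabai \cite{Gabai} and Kronheimer--Mrowka--Ozsv\'ath--Szab\'o \cite{KMOS}, respectively. We show instead that the knot is always trivial, by an elementary argument on the surface containing the graph (Section \ref{S4}). For the G-degree, \cite{CC} also uses the census of small 3-dimensional gems and the closed case from \cite{CCDG}. We replace both by varying the cyclic order of the colors and counting crossings in a genus one Heegaard diagram (Section \ref{S62}).

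The remaining ingredients are not new, and we give short proofs of them. Section \ref{S3} and the first step of Proposition \ref{ones} condense arguments of \cite{CC}, which build on \cite{CP,CM}. The manifolds of Section \ref{S5} have known gems of the same orders \cite{CC,CCDG,Gag89}; here we identify each example by applying the classification to it. The arcs used in Lemma \ref{five} are \emph{waves}, a classical tool in genus two \cite{HOT,MZ}, where they are known to come in pairs (compare \cite[Lemma 4.3]{HaHe}). The way we read a knot from two curves and two points on a torus is the usual one for $(1,1)$-knots \cite{GMM}.

\section{Preliminaries}\label{S2}

We work in the PL category, and refer to \cite{FGG,CCG} for the basic notions. A \emph{$(d+1)$-colored graph} $\Gamma$ is a connected multigraph without loops, in which every vertex meets exactly one edge of each color $0,\dots,d$. Its order is denoted by $2p$. For a set $S$ of colors, the \emph{$S$-residues} are the components of the subgraph formed by the edges with colors in $S$, and $g_S$ is their number. We write $\hat\imath$ for the set of colors other than $i$.

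The complex $K=K(\Gamma)$ has a $d$-simplex, with vertices colored $0,\dots,d$, for each vertex of $\Gamma$. Each $i$-colored edge glues two such simplices along their facets opposite to color $i$. The simplices of $K$ with color set $S$ are dual to the residues with the complementary color set, and these residues represent their links.

Let $K(S)$ be the subcomplex spanned by the vertices with colors in $S$; it is connected if $|S|\ge2$. Let $N(S)$ be the union of the \emph{dual cones} of these vertices, that is, of their stars in the barycentric subdivision. It is a regular neighbourhood of $K(S)$. Two dual cones meet in disjoint $(d-1)$-balls, one for each edge joining their apices. Complementary sets of colors split $|K|$ into two such neighbourhoods, glued along their boundaries.

Given a compact manifold $M$ without spherical boundary components, let $\widehat M$ be obtained by coning off each boundary component. We call $\Gamma$ a \emph{gem} of $M$ if $|K|\cong\widehat M$. In that case $M$ is orientable exactly when $\Gamma$ is bipartite. A vertex of $K$ whose link is not a sphere is \emph{singular}, and so is its color. A 5-colored graph is a gem of some 4-manifold if and only if its 3-colored residues all represent $\Sp^2$, that is,
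\begin{equation}\label{E1}
2g_{ijk}=g_{ij}+g_{jk}+g_{ik}-p\qquad\text{for all distinct } i,j,k.
\end{equation}
The same condition characterizes the 4-colored gems of closed 3-manifolds.

For a cyclic order $\e$ of the colors, attach a disk (a \emph{face}) to each $\{\e_j,\e_{j+1}\}$-cycle. This gives a closed surface $F_\e$, orientable exactly when $\Gamma$ is bipartite. Its Euler characteristic defines the \emph{genus} $\rho_\e=\rho_\e(\Gamma)$:
\begin{equation}\label{E2}
2-2\rho_\e=\sum_j g_{\e_j\e_{j+1}}-(d-1)p .
\end{equation}
Let $\omega_G(\Gamma)$ be the sum of the $\rho_\e$ over all cyclic orders up to reversal. Then $\G(M)$ is the least value of $\rho_\e(\Gamma)$, and $\D(M)$ is the least value of $\omega_G(\Gamma)$, over all gems $\Gamma$ of $M$ and all $\e$.

For $d=4$, the twelve cyclic orders form six pairs $\{\e,\e'\}$, where two colors are adjacent in $\e'$ exactly when they are not adjacent in $\e$. By \eqref{E2}, the sum $\rho_\e+\rho_{\e'}$ is the same for all six pairs. Hence, as observed in \cite{CG},
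\begin{equation}\label{E3}
\omega_G(\Gamma)=6(\rho_\e+\rho_{\e'})\qquad\text{for every }\e .
\end{equation}

Besides the prime decomposition of 3-manifolds \cite[Chapter 3]{Hempel}, we use four standard facts.
\begin{itemize}
\item[(F1)] For a gem of a closed 3-manifold $L$ and $\e=(i,k,j,l)$, the surface $F_\e$ is the common boundary of the handlebodies $N(i,j)$ and $N(k,l)$, which have genus $\rho_\e$. The $\{k,l\}$-cycles bound the disks dual to the edges of the spine $K(i,j)$, and symmetrically. Every $L$ has a gem for which some $\rho_\e$ equals its Heegaard genus \cite{Gag81,FGG}.
\item[(F2)] If no two singular vertices have the same color, then eliminating 1-dipoles turns $\Gamma$ into a \emph{crystallization} of the same manifold, that is, a gem with all $g_{\hat\imath}=1$. No $\rho_\e$ changes \cite{FGG,Gag87}.
\item[(F3)] Every homeomorphism of the boundary of a 4-dimensional handlebody, orientable or not, extends over the handlebody (\cite{LP} and \cite[Theorem 3.1]{MN}; the smooth and PL statements are equivalent in this dimension).
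\item[(F4)] Two transverse simple closed curves on a surface meet minimally in their isotopy classes if and only if they bound no bigon. Distinct simple closed hyperbolic geodesics meet minimally. On a one-holed torus, two simple closed curves with algebraic intersection number $\pm1$ can be isotoped to meet once \cite[Chapters 1 and 2]{FM}.
\end{itemize}

\section{Combinatorial properties of 4-dimensional gems}\label{S3}

Fix a gem $\Gamma$ of a 4-manifold $M$ and a cyclic order $\e$. Name the colors by $\mathbb Z_5$ so that
$$\e=(0,2,4,1,3).$$
Thus the pairs which are \emph{not} adjacent in $\e$ are the pairs $\{i,i+1\}$. We remain free to rename the colors by $j\mapsto\pm j+\text{const}$.

Write $\rho=\rho_\e$, and let $\rho_i$ be the sum of the genera of the $\hat\imath$-residues for the induced cyclic order. By (F1), each $\rho_i$ is an integer, and the link of an $i$-colored vertex has a Heegaard splitting whose spines have colors $\{i+1,i+2\}$ and $\{i-1,i-2\}$. In particular each singular $i$-colored vertex contributes at least 1 to $\rho_i$. In a crystallization, we denote the $i$-colored vertex by $v_i$, its dual cone by $C_i$, and its link $\partial C_i$ by $L_i$.

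\begin{lemma}\label{betti}
The graph $K(i,i+1)$ has first Betti number $\rho-\rho_i-\rho_{i+1}$. In particular $\rho$ is an integer, and $\rho_i+\rho_{i+1}\le\rho$.
\end{lemma}

\begin{proof}
Take $i=0$. By \eqref{E1} and \eqref{E2},
\begin{align*}
2-2\rho&=g_{02}+g_{24}+g_{14}+g_{13}+g_{03}-3p, & 2g_{234}&=g_{23}+g_{34}+g_{24}-p,\\
2g_{\hat0}-2\rho_0&=g_{24}+g_{14}+g_{13}+g_{23}-2p, & 2g_{\hat1}-2\rho_1&=g_{02}+g_{24}+g_{34}+g_{03}-2p.
\end{align*}
The right-hand sides have the same sum in the two rows, so $g_{234}-g_{\hat0}-g_{\hat1}+1=\rho-\rho_0-\rho_1$. The connected graph $K(0,1)$ has $g_{234}$ edges and $g_{\hat0}+g_{\hat1}$ vertices.
\end{proof}

We say that $M$ has \emph{type} $(k,h)$ if it is a connected sum of $k$ $\Sp^3$-bundles over $\Sp^1$ and a handlebody of genus $h$. The handlebody is omitted when $h=0$, and the empty sum is $\Sp^4$. Summing a non-orientable manifold with either of the two bundles gives the same result. So a manifold of type $(k,h)$ is determined by $k$, $h$ and the orientability of $M$ and of $\partial M$. For $m\le2$, the set $\HH_m$ consists precisely of the manifolds with $k+h=m$.

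\begin{prop}\label{null}
Let $\Gamma$ be a crystallization with $\rho_0=0$.
\begin{itemize}
\item[(a)] If $\rho_1=\rho_4=\rho$, then $\widehat M$ is the suspension of $L_1$.
\item[(b)] If neither $v_1$ nor $v_2$ is singular, and at most one of $v_3,v_4$ is, then $M$ has type $(k,h)$, where $k=\rho-\rho_3-\rho_4$ and $k+h=\rho-\rho_1-\rho_2$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\widehat M=Y\cup Z$ with $Y=N(0,1,2)$ and $Z=N(3,4)$. Since $\rho_0=0$, the cone $C_0$ is a 4-ball meeting $N(1,2)$ in a 3-ball. Hence $Y\cong N(1,2)$. By Lemma \ref{betti}, $N(i,i+1)$ consists of $C_i$ and $C_{i+1}$, glued along $1+\rho-\rho_i-\rho_{i+1}$ disjoint 3-balls.

(a) Here $\rho_2=\rho_3=0$, so $C_2$ and $C_3$ are balls, $Y\cong C_1$ and $Z\cong C_4$. Thus $\widehat M$ is the union of two cones with a common base.

(b) Here $Y$ is a handlebody of genus $\rho-\rho_1-\rho_2$, and $Z$ is a boundary connected sum $C\,\natural\,Y''$, where $C$ is a cone and $Y''$ is a handlebody of genus $k$. Since $\partial C\,\#\,\partial Y''\cong\partial Y$, prime decomposition shows that $\partial C$ is the boundary of a handlebody $Y'$ of genus $h$. The handlebodies $Y$ and $Y'\natural\, Y''$ have homeomorphic boundaries, so they are homeomorphic. By (F3), $Y\cup Z$ does not depend on the gluing map. The obvious map gives
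$$\widehat M\cong(Y'\natural\,Y'')\cup(C\,\natural\,Y'')\cong(Y'\cup C)\,\#\,(Y''\cup Y''),$$
and the double $Y''\cup Y''$ is a sum of $k$ $\Sp^3$-bundles over $\Sp^1$.
\end{proof}

\begin{cor}\label{low}
\begin{itemize}
\item[(a)] Let $\Gamma$ be a crystallization, and let $\partial M$ be empty or connected. If $\rho\le2$ and some $\rho_i$ vanishes, then $M\in\HH_m$ for some $m\le\rho$.
\item[(b)] Let $\Gamma$ be any gem. If $\rho=0$, then $M\cong\Sp^4$. If $\rho=1$, then $M\in\HH_0\cup\HH_1$, or $M\cong L\times I$ with $L$ of Heegaard genus one.
\end{itemize}
\end{cor}

\begin{proof}
(a) Rename the colors so that $\rho_0=0$ and the singular color, if any, is 3 or 4. Then apply Proposition \ref{null}(b).

(b) All $\rho_i$ are at most 1, so by (F2) we may take $\Gamma$ to be a crystallization. If at most one $\rho_i$ is positive, part (a) applies. Otherwise, by Lemma \ref{betti}, we can rename the colors so that $\rho_1=\rho_4=\rho=1$ and $\rho_0=0$. By Proposition \ref{null}(a), $M$ is $\Sp^4$ or $L_1\times I$.
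\end{proof}

\section{Five curves on a surface of genus two}\label{S4}

We write $a\cdot a'$ for the algebraic intersection number of two curves.

\begin{lemma}\label{five}
Let $a_i$, $i\in\mathbb Z_5$, be simple closed curves on the closed orientable surface $F$ of genus two. Suppose that $a_i\cap a_{i+1}=\emptyset$ for all $i$, and that $a_{i-1}\cdot a_{i+1}=\pm1$ for all $i\ne0$. Then one of the pairs $\{a_1,a_3\}$, $\{a_2,a_4\}$ can be isotoped to meet in a single point.
\end{lemma}

\begin{proof}
The intersection numbers show that the curves are non-separating and that $a_i$ is not isotopic to $a_{i+1}$. We may therefore take them to be geodesics of a hyperbolic metric. We claim that
\begin{equation}\label{E4}
|a_1\cap a_3|>1\quad\Longrightarrow\quad|a_0\cap a_3|\ge2\,|a_0\cap a_2| .
\end{equation}

Cut $F$ along $a_2$ and cap one of the two holes with a disk. In the resulting one-holed torus, $a_1$ and $a_3$ do not meet minimally, so they bound an innermost bigon by (F4). This bigon contains the cap, since the geodesics bound no bigon in $F$. Removing the cap leaves an annulus $A$ whose interior misses $a_1\cup a_3$. One boundary circle of $A$ is a side of $a_2$. The other consists of an arc of $a_1$ and an arc $s$ of $a_3$.

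Capping the other hole gives, in the same way, an annulus $A'$ on the other side of $a_2$ and an arc $s'$ of $a_3$. If $s=s'$, then $A$ and $A'$ lie on opposite sides of $s$, and their two arcs of $a_1$ make up all of $a_1$. This gives $|a_1\cap a_3|=2$, whereas that number is odd. So $s$ and $s'$ have disjoint interiors.

From each point of $a_0\cap a_2$, an arc of $a_0$ runs into $A$. It cannot leave $A$ through $a_2$, for it would then cut off a bigon. It cannot meet $a_1$. So it leaves through $s$. Hence $a_0$ meets $s$ at least $|a_0\cap a_2|$ times, and the same holds for $s'$. This proves \eqref{E4}.

By the symmetry $i\mapsto-i$, if $|a_2\cap a_4|>1$ then $|a_0\cap a_2|\ge2\,|a_0\cap a_3|$. Since $a_0$ meets $a_2$, the two conclusions cannot both hold.
\end{proof}

\begin{prop}\label{ones}
Let $\Gamma$ be a crystallization of $M$, with $\partial M$ empty or connected. If $\rho=2$ and $\rho_i=1$ for all $i$, then $M\cong\CP$ or $M\cong\xi_c$ with $c\neq1$.
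\end{prop}

\begin{proof}
Name the colors so that $L_i\cong\Sp^3$ for $i\neq0$. Let $F=F_\e$, and let $F_i\subset L_i$ be the Heegaard surface given by the $\hat\imath$-residue.

\smallskip
\emph{Step 1: five spheres.} By Lemma \ref{betti}, exactly one edge joins $v_i$ to $v_{i+1}$. Suppose that $K(i-1,i,i+1)$ has $t$ triangles, and $e$ edges joining $v_{i-1}$ to $v_{i+1}$. It meets $L_{i+1}$ in a spine of a genus one handlebody, and this spine has $e+1$ vertices and $t$ edges. So $t=e+1$. Hence one of the $e$ edges lies in two triangles, and each of the others lies in one.

It follows that $K(i-1,i,i+1)$ collapses to a 2-sphere $S_i$, made of two triangles with the same boundary. Each circle $S_i\cap L_{i\pm1}$ is the only cycle in a spine, so it is the core of a Heegaard handlebody of $L_{i\pm1}$.

The ball $C_4$ meets $C_0$ in a single 3-ball, so $N(4,0)$ is a cone over $L_0$. Thus $\widehat M$ is obtained by coning off the boundary of $N(1,2,3)$, which is a regular neighbourhood of $S_2$. In particular $M$ is orientable, $F$ is orientable of genus two, and each $F_i$ is a torus.

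\smallskip
\emph{Step 2: five curves.} Dualize the count in Step 1. One $\{i,i+2,i+3\}$-residue contains two $\{i+2,i+3\}$-cycles, namely those dual to the triangles of $S_i$. Every other such residue contains one. All these residues represent 2-spheres. Therefore the faces of $F$ with colors $\{i,i+2\}$ or $\{i,i+3\}$ form one annulus $A_i$ and some disks. Let $a_i$ be the core of $A_i$. The annuli $A_i$ and $A_{i+1}$ have no face in common, so $a_i\cap a_{i+1}=\emptyset$.

The torus $F_i$ arises from $F$ by replacing these same faces with the $\{i+2,i+3\}$-faces. So it is the result of surgery on $F$ along $a_i$, and we may identify $F\setminus a_i$ with $F_i\setminus\{z_i,w_i\}$. Here $z_i$ and $w_i$ are the centers of the two faces that replace $A_i$. They are the points where $S_i$ meets $F_i$.

In $F\setminus a_i$, the curve $a_{i+1}$ is isotopic to a boundary cycle of $A_{i+1}$. By (F1), this cycle bounds the disk of $L_i$ dual to an edge of the core $S_{i+1}\cap L_i$. So $a_{i+1}$ is a meridian of one Heegaard solid torus of $L_i$. Likewise $a_{i-1}$ is a meridian of the other. For $i\neq0$ we have $L_i\cong\Sp^3$, and so $a_{i-1}\cdot a_{i+1}=\pm1$.

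\smallskip
\emph{Step 3: an unknot.} By Lemma \ref{five} and the symmetry $i\mapsto-i$, we may assume that removing bigons makes $a_1$ and $a_3$ meet once. These bigons miss $a_2$, which is essential and disjoint from their boundaries. So the isotopy takes place in $F_2\setminus\{z_2,w_2\}$. Afterwards $F_2\setminus(a_1\cup a_3)$ is an open disk, and we join $z_2$ to $w_2$ by an arc $\delta$ in it.

The knot $S_2\cap L_2$ meets each Heegaard solid torus of $L_2$ in an arc, which is the cone over $\{z_2,w_2\}$ in a dual 3-cell. Cut the solid torus along the meridian disk of Step 2. The result is a ball, made of dual 3-cells glued along disks that miss $z_2$ and $w_2$, and the arc is unknotted in this ball. It is therefore parallel to any arc of $F_2$ that joins $z_2$ to $w_2$ and misses the meridian. This remains true after an isotopy of the meridian in $F_2\setminus\{z_2,w_2\}$. So both halves of $S_2\cap L_2$ are parallel to $\delta$, and the knot bounds a disk.

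\smallskip
\emph{Step 4: conclusion.} The sphere $S_2$ is locally flat at $v_2$ by Step 3. It is locally flat at $v_1$ and $v_3$, because the core of a genus one Heegaard splitting of $\Sp^3$ is unknotted. At all other points local flatness is automatic. Hence its regular neighbourhood $N(1,2,3)$ is a disk bundle $\xi_c$. If $c\ne1$, then $M\cong\xi_c$. If $c=1$, then $M$ is $\xi_1$ capped with a ball, which is $\CP$.
\end{proof}

\section{Representing the listed manifolds}\label{S5}

\begin{prop}\label{ladders}
For $m=1,2$, each manifold of $\HH_m$ has a gem with $\rho_\e=m$ for every $\e$, and hence with $\omega_G=12m$.
\end{prop}

\begin{proof}
For $n\in\{4,5\}$ we build a circular ladder with vertices $x_j,y_j$, $j\in\mathbb Z_n$. Join $\{x_{j-1},y_{j-1}\}$ to $\{x_j,y_j\}$ by two disjoint $j$-colored edges. Then join $x_j$ to $y_j$ by edges of the three colors still missing at these vertices. For each $n$ there are two such ladders (a prism and a M\"obius ladder), and exactly one is bipartite. All $g_{\hat\imath}$ equal 1, and for distinct $i,j,k\in\{0,\dots,n-1\}$ we have
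\begin{align*}
n=5:&\quad g_{ij}=3,\quad g_{ijk}=2;\\
n=4:&\quad g_{ij}=2,\quad g_{i4}=3,\quad g_{ijk}=1,\quad g_{ij4}=2.
\end{align*}
So \eqref{E1} holds. By \eqref{E2}, for every $\e$ we get $\rho_\e=1$, $\rho_0=\dots=\rho_3=0$ and $\rho_4=5-n$. By Proposition \ref{null}(b), the type is $(1,0)$ for $n=5$ and $(0,1)$ for $n=4$. The four ladders thus represent the four manifolds of $\HH_1$.

Now take two ladders, $h$ of which have $n=4$, and form their graph connected sum: delete a vertex from each, and weld the hanging edges according to color. The numbers $p-1$ and $g_S-1$ ($|S|\ge2$) add. So \eqref{E1} still holds, and the genera add. By Proposition \ref{null}(b), the type is $(2-h,h)$. The sum is bipartite exactly when both ladders are, and its $\hat4$-residue is bipartite exactly when the ladders with $n=4$ are. Hence all seven manifolds of $\HH_2$ occur.
\end{proof}

\begin{prop}\label{A4}
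Each of $\CP$, $\xi_2$, $\xi_0$ has a gem of order eight with all $g_{ij}=2$, and hence with $\omega_G=24$.
\end{prop}

\begin{proof}
Take vertices $x,x'$ for $x\in\{1,2,3,4\}$, and join $x$ to $\sigma_i(x)'$ by an $i$-colored edge, where the even permutations $\sigma_i$ are given by a row of the following table.
$$\begin{array}{c|ccccc|c}
 &\sigma_0&\sigma_1&\sigma_2&\sigma_3&\sigma_4&\text{cosets}\\ \hline
\CP&(12)(34)&(13)(24)&(14)(23)&(123)&(132)&3+1+1\\
\xi_2&\mathrm{id}&(12)(34)&(13)(24)&(14)(23)&(123)&4+1\\
\xi_0&\mathrm{id}&(14)(23)&(123)&(243)&(124)&2+2+1
\end{array}$$
The last column shows how the $\sigma_i$ are grouped, in order, into cosets of the Klein four-group. There are always two $\{i,j\}$-cycles. Their lengths are $4,4$ if $\sigma_i$ and $\sigma_j$ lie in the same coset, and $2,6$ otherwise.

No three permutations in a row agree at a point, and no two agree at two points. So no 3-colored residue has order 2 or 4, and all $g_{ijk}$ equal 1. Thus \eqref{E1} holds, and \eqref{E2} gives $\rho_\e=2$ and $\rho_i=1$ for all $\e$ and $i$. For any four colors $i,j,k,l$, an $\{i,j\}$-cycle and a $\{k,l\}$-cycle form a genus one Heegaard diagram of the corresponding link, by (F1).

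Suppose that $\sigma_i,\sigma_j$ lie in the same coset and $\sigma_k,\sigma_l$ do not. The two vertices of the $\{k,l\}$-cycle of length 2 lie on different $\{i,j\}$-cycles, as otherwise there would be a triple edge. So the curves of the diagram meet once, and the link is $\Sp^3$. This covers all links except $L_4$ in the last two rows.

For these we use the $\{0,1\}$-cycle and the $\{2,3\}$-cycle through the vertex 1. They cross with one sign at unprimed vertices and with the opposite sign at primed ones, since the cyclic order of the colors on the oriented surface is reversed between the two classes. In the second row they cross at $1$ and $2$, so $L_4\cong L(2,1)$. In the third they cross at $1$ and $1'$, so $L_4\cong\Sp^1\times\Sp^2$. Since $H_1(\partial\xi_c)\cong\mathbb Z/c\mathbb Z$, Proposition \ref{ones} identifies the three manifolds.
\end{proof}

\begin{prop}\label{products}
If $L$ is a closed 3-manifold of Heegaard genus one, then $\G(L\times I)\le1$. If $L$ is $L(2,1)$, $\Sp^1\times\Sp^2$ or $\Sp^1\ttimes\Sp^2$, then $\D(L\times I)\le18$.
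\end{prop}

\begin{proof}
By (F1), $L$ has a gem $\Lambda$ of genus one for the order $(0,1,2,3)$. Add a 4-colored edge parallel to each 0-colored edge. The new graph satisfies \eqref{E1} and has $\rho_\e=1$ for $\e=(0,4,1,2,3)$. Its $\hat0$- and $\hat4$-residues both represent $L$. By Corollary \ref{low}(b), it is a gem of $L\times I$.

For the three special manifolds, take as $\Lambda$ the $\hat4$-residue of the above gem of $\xi_2$, $\Y_1$ or $\tY_1$. It has $p=4$ and all $g_{ij}=2$. Then $\rho_{\e'}=2$ by \eqref{E2}, and $\omega_G=18$ by \eqref{E3}.
\end{proof}

\section{Classifying results}

The sets $\HH_0$, $\HH_1$, $\HH_2$, the set of products $L\times I$, and the set formed by $\CP$ and the $\xi_c$ are pairwise disjoint. They are distinguished by the number of boundary components, by $\pi_1$ and by $H_2$.

\subsection{Generalized regular genus}

\begin{proof}[Proof of Theorem \ref{T1}]
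The graph of order two is a gem of $\Sp^4$ with all $\rho_\e=0$. So (a) and (b) follow from Corollary \ref{low}(b) and Propositions \ref{ladders} and \ref{products}.

For (c), use (F2) to choose a crystallization with $\rho=2$. If some $\rho_i$ vanishes, then $M\in\HH_2$ by Corollary \ref{low}(a), because $\G(M)>1$. Otherwise every $\rho_i$ equals 1 by Lemma \ref{betti}, and Proposition \ref{ones} applies.
\end{proof}

\begin{rem}
Gems of genus two for all $\xi_c$, $c\ge2$, are constructed in \cite[Section 6]{CC}. Together with Section \ref{S5}, they show that the converse of Theorem \ref{T1}(c) also holds. We do not use this.
\end{rem}

\subsection{G-degree}\label{S62}

\begin{lemma}\label{small}
If a closed 3-manifold $L$ has a gem of genus one for all three cyclic orders, then $L$ is $\Sp^3$, $L(2,1)$, $\Sp^1\times\Sp^2$ or $\Sp^1\ttimes\Sp^2$.
\end{lemma}

\begin{proof}
By (F2) we may take the gem to be a crystallization. By (F1), each spine $K(i,j)$ is then a cycle with two edges. So all $g_{ij}$ equal 2, and $p=4$ by \eqref{E1}. The two $\{0,1\}$-cycles are meridians of one Heegaard handlebody, and the two $\{2,3\}$-cycles are meridians of the other. These four curves cross only at the eight vertices of the gem. So $L$ has a genus one diagram with at most two crossings. If $L$ is orientable, it is therefore $\Sp^1\times\Sp^2$, $\Sp^3$ or $L(2,1)$. The only non-orientable manifold of genus one is $\Sp^1\ttimes\Sp^2$.
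\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{E3}, $\D(M)\ge12\,\G(M)$. Together with Theorem \ref{T1} and Section \ref{S5}, this shows that $\D=12m$ on $\HH_m$ for $m=0,1,2$, and that $\D=24$ for $\CP$, $\xi_0$ and $\xi_2$. Let $M$ be any other manifold, and let $\Gamma$ be a gem with $\omega_G(\Gamma)=\D(M)$.

Suppose that $\D(M)\le23$. Then some $\rho_\e(\Gamma)$ is at most 1, so $M\cong L\times I$ with $L$ of genus one. By Lemma \ref{betti}, the two singular vertices have different colors $i$ and $j$. Let $\Lambda$ be the singular $\hat\imath$-residue, and let $r\geq1$ be its genus for an arbitrary cyclic order of $\hat\imath$. Extend this order to an order $\e$ in which $i$ is not adjacent to $j$. Lemma \ref{betti} gives $\rho_\e\ge r+1$, while $\rho_{\e'}\ge1$ because $M\not\cong\Sp^4$. By \eqref{E3},
$$23\ge\omega_G(\Gamma)\ge6(r+2).$$
Hence $r=1$ for all three orders, and $\D(M)=18$, since it is a multiple of 6. By Lemma \ref{small}, $L$ is one of the three manifolds in (c). Conversely, their products with $I$ have $\D\le18$ by Proposition \ref{products}, hence $\D=18$ by what we have just shown. This proves all statements but (d).

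For (d), suppose that $\partial M$ is empty or connected and $\D(M)=24$. By (F2) we may take $\Gamma$ to be a crystallization. Theorem \ref{T1} gives $\G(M)=2$ and $M\cong\xi_c$ with $c\ge3$. By \eqref{E3}, $\rho_\e=2$ for every $\e$. Whatever $\e$ we choose, no $\rho_i$ vanishes, by Corollary \ref{low}(a), so all $\rho_i$ equal 1, by Lemma \ref{betti}. The singular residue is therefore a gem of $L(c,1)$ of genus one for all three cyclic orders. This contradicts Lemma \ref{small}.
\end{proof}

\end{document}
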